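\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}

\begin{document}
\title{Anomaly Cancellation in Noncommutative\\ Dipole Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the necessary and sufficient condition for the gauge anomaly of a dipole theory to be removable by a counterterm with prescribed support, for any compact connected group, any even dimension and finite dipole lengths. Counterterms built with the star product fail for every chiral theory of adjoint $U(N)$ fermions. An explicit counterterm spread along the dipoles reduces the local and global gauge anomalies to those of the commutative theory, and its range is the shortest possible.
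\end{abstract}

\section{Introduction}

Dipole field theories are among the simplest nonlocal relatives of ordinary gauge theories. Each field carries a constant vector $L$, and feels the gauge potential at the ends of a segment of that length. They were found through T-duality on the noncommutative torus \cite{BG}, they describe D-branes in certain $B$ field backgrounds \cite{DGR,BDGKR}, and they provide integrable deformations of ${\cal N}=4$ Yang-Mills theory \cite{GLZ}. A dipole version of the Standard Model was suggested in \cite{DSJ}.

Their axial and covariant gauge anomalies were computed in $d=2$ and $d=4$ by Correa, Lozano, Moreno and Schaposnik \cite{CLMS}, and the axial anomalies of dipole QED by Sadooghi and Soroush \cite{SS}. In particular, an adjoint $U(N)$ Weyl fermion was found in \cite{CLMS} to have a gauge anomaly in $d=4$, where its commutative counterpart has none. An anomaly is an obstruction only if no admissible counterterm removes it, and to our knowledge this question has not been studied for dipole theories. For Moyal theories expanded with the Seiberg-Witten map, Brandt, Mart\'{\i}n and Ruiz Ruiz \cite{BMR} showed that the dependence of the anomaly on $\theta$ can be removed order by order (see also \cite{BBG}). A formal expansion, however, does not tell how far the counterterm reaches. This matters in dipole theories, whose divergences have been argued to require only counterterms coupling fields at multiples of $L$ \cite{DSJ}.

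In this work we solve the one-loop cancellation problem at finite $L$, in every even dimension. We first show that the dipole part of the axial anomaly is the divergence of a gauge invariant current. We then turn to Weyl fermions, and construct a polynomial counterterm that moves the ends of the dipoles along any chosen paths. The anomaly defines a finite set of charges in a space of relative positions. Our main result is that it can be cancelled, with a counterterm supported in a given region of that space, exactly when all the charges lie in the region and each connected piece of the region is neutral. This fixes the minimal range of a counterterm. We also prove that the dipoles add no global anomaly. Finally we apply the criterion to adjoint fermions, to the deformations of ${\cal N}=4$ Yang-Mills theory, and to the Standard Model.

Several ideas are borrowed. Integrating the anomaly along the deformation parameter is the strategy of \cite{BMR}, and the Wilson line map of Section 5 is that of \cite{BG}. The relation between consistent and covariant currents is taken from \cite{BZ,Leu}. Anomalies of vanishing total strength are known to be removable on orbifolds \cite{ACG} and on the lattice \cite{Lu,Su}, and anomalies of other nonlocal Dirac operators were reduced to the standard ones in \cite{RS}. Green-Schwarz mechanisms for Moyal theories were proposed in \cite{IK,ALT}, and Wilson lines act as axions in deconstructed theories \cite{HL}.

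\section{The axial anomaly}

We work in Euclidean space of dimension $d=2n$, with a compact connected gauge group $G$ whose Lie algebra is $\mathfrak g$. The gauge field is an antihermitian one-form with the coupling absorbed, so that
\[
F=dA+A^2,\qquad A^g=g^{-1}Ag+g^{-1}dg,\qquad \delta_cA=Dc=dc+[A,c] .
\]
Wedge products are understood. Outside Section 5, fields and gauge parameters are smooth and of compact support.

The dipole product is
\be
(\phi*\chi)(x)=\phi(x-L_\chi/2)\,\chi(x+L_\phi/2),
\ee
and gauge fields have zero length. For an adjoint $U(N)$ fermion it gives
\be
D_\mu\psi(x)=\partial_\mu\psi(x)+A_\mu(x-L/2)\psi(x)-\psi(x)A_\mu(x+L/2).
\label{adj}
\ee
We shall allow the more general coupling
\be
D_\mu\psi(x)=\partial_\mu\psi(x)+\sum_{j=1}^k R_j\big(A_\mu(x+a_j)\big)\psi(x).
\label{gen}
\ee
Here $\psi$ is in a unitary representation of $G^k$, the $j$-th factor acts through $R_j$, and the constant vectors $a_j$ will be called the ends. Fundamental fermions have $k=1$, and (\ref{adj}) has $k=2$. Several species are included by taking a direct sum and listing all their ends. The commutative theory is the one with all $a_j=0$.

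Define
\be
\bA(x)=\big(A(x+a_1),\dots,A(x+a_k)\big),
\ee
and likewise $\bF$, $\bc$ and $\bg$. Then (\ref{gen}) is the ordinary covariant derivative of a $G^k$ theory in the background $\bA$, much as in the quiver description of \cite{BG}. The heat kernel regularization used in \cite{CLMS} is the ordinary one for this background. For Dirac fermions, Fujikawa's formula \cite{Fu} therefore applies. Writing the suitably normalized axial current as a $(d-1)$-form, it reads
\be
d\langle j^5\rangle=2I(\bF),\qquad I(X)=\frac1{n!}\tr\Big(\frac{iX}{2\pi}\Big)^n ,
\ee
with the trace in the fermion representation. For (\ref{adj}),
\be
I(\bF)=\frac1{n!}\Big(\frac i{2\pi}\Big)^n\sum_{r=0}^n(-1)^r\binom nr\tr F^{n-r}(x-L/2)\,\tr F^r(x+L/2).
\label{axadj}
\ee
Up to conventions, the currents of \cite{CLMS} are $j^5(x\pm L/2)$ and their difference, and (\ref{axadj}) gives the anomalies found there when $n=1,2$.

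We use the same letter for an invariant polynomial and for its symmetric multilinear form. Let the ends move along paths $a_j(s)$, $0\le s\le1$, and denote $d/ds$ by a dot. Let $\iota$ act on the $j$-th entry of a bold field as contraction with $\dot a_j$. Cartan's formula gives $\dot\bF_s=D(\iota\bF_s)+[\bF_s,\iota\bA_s]$. Using the invariance of $I$ and the Bianchi identity, we obtain
\be
I(\bF_1)-I(\bF_0)=d\kappa,\qquad \kappa=n\int_0^1ds\;I(\iota\bF_s,\bF_s^{\,n-1}).
\label{kappa}
\ee
The form $\kappa$ is gauge invariant. Taking $a_j(s)=sa_j$, we see that the gauge invariant current $j^5-2\kappa$ has exactly the commutative anomaly.

As an example, in adjoint dipole QED in $d=4$ the axial charges of the currents $j^5(x\pm L/2)$ are not conserved \cite{SS}. Since the commutative anomaly vanishes, there is nevertheless a conserved gauge invariant current. A simple form of it is
\be
j^5+\frac1{4\pi^2}\,\xi\,d\xi,\qquad \xi(x)=\int_{-1/2}^{1/2}ds\;i_LF(x+sL),
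\ee
as follows from $d\xi=F(x+L/2)-F(x-L/2)$.

\section{The consistent anomaly for Weyl fermions}

For Weyl fermions we introduce the invariant polynomial on $\mathfrak g^{\oplus k}$
\be
P(X)=\frac1{(n+1)!}\Big[\tr_+\Big(\frac{iX}{2\pi}\Big)^{n+1}-\tr_-\Big(\frac{iX}{2\pi}\Big)^{n+1}\Big],
\ee
where $\tr_\pm$ run over the fermions of each chirality. The consistent anomaly of an ordinary theory \cite{ZWZ,BZ}, evaluated on $\bA$, gives for the fermion determinant $Z$
\be
\delta_c\log Z=2\pi i\,\cG,\qquad
\cG(\bc,\bA)=-n(n+1)\int_0^1\!dt\,(1-t)\int P(d\bc,\bA,\bF_t^{\,n-1}).
\label{G}
\ee
The subscript $t$ always refers to the connection $t\bA$, so that $\bF_t=t\,d\bA+t^2\bA^2$ and $D_t\bA=\partial_t\bF_t$. The overall sign fixes our convention for chirality. This section and the next use only the invariance of $P$.

We shall need the Bardeen-Zumino term \cite{BZ}, evaluated on a variation $B$ of $\bA$,
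\be
\Theta_\bA(B)=n(n+1)\int_0^1dt\;t\int P(B,\bA,\bF_t^{\,n-1}).
\ee
It satisfies
\begin{align}
\cG(\bc,\bA)-\Theta_\bA(D\bc)&=(n+1)\int P(\bc,\bF^n),\label{id1}\\
\delta_{B_1}\Theta_\bA(B_2)-\delta_{B_2}\Theta_\bA(B_1)&=-n(n+1)\int P(B_1,B_2,\bF^{n-1}).\label{id2}
\end{align}
The right side of (\ref{id1}) is the covariant anomaly. To check (\ref{id1}), note that $(1-t)d\bc+tD\bc=D_t\bc$. An integration by parts then turns the integrand into $(n+1)\,\partial_tP(\bc,\bF_t^n)$. The integrand on the left of (\ref{id2}) is $n(n+1)$ times
\[
-2tP(B_1,B_2,\bF_t^{n-1})+(n-1)t^2\big[P(B_2,\bA,D_tB_1,\bF_t^{n-2})-(1\leftrightarrow2)\big].
\]
Integrating by parts, the bracket becomes $-P(B_1,B_2,\partial_t\bF_t,\bF_t^{n-2})$. The sum is then $-\partial_t[t^2P(B_1,B_2,\bF_t^{n-1})]$, which proves (\ref{id2}).

Consider any family $\bA_s$, $\bc_s$, and use (\ref{id2}) with $B_1=D\bc$ and $B_2=\dot\bA$. Since $\delta_c$ commutes with $d/ds$,
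\[
\delta_c\big[\Theta_\bA(\dot\bA)\big]-\frac d{ds}\big[\Theta_\bA(D\bc)\big]=n(n+1)\int P(\bc,\dot\bF,\bF^{n-1}).
\]
Together with the derivative of (\ref{id1}), this gives
\be
\frac d{ds}\cG(\bc_s,\bA_s)=\delta_c\big[\Theta_\bA(\dot\bA)\big]+(n+1)\int P(\dot\bc,\bF^n).
\label{flow}
\ee
When the family is produced by moving the ends, $\delta_c(\iota\bA)=\dot\bc+[\iota\bA,\bc]$. The last term of (\ref{flow}) is then the variation of $(n+1)\int P(\iota\bA,\bF^n)$, and we arrive at
\be
\cG(\bc_1,\bA_1)-\cG(\bc_0,\bA_0)=\delta_cC,
\label{main}
\ee
where
\be
C[A]=\int_0^1ds\,\Big[\Theta_{\bA_s}(\dot\bA_s)+(n+1)\int P(\iota\bA_s,\bF_s^{\,n})\Big].
\label{C}
\ee
This is a real, translation invariant polynomial in $A$ of degree at most $d+1$. At each $s$ it couples the fields only at the points $x+a_j(s)$.

Notice that a common velocity $v$ of all the ends does not contribute to (\ref{C}). For such a motion $t\dot\bA=i_v\bF_t+tD_t(i_v\bA)$. The $(d+1)$-form $P(\bA,\bF_t^n)$ vanishes, and contracting it with $v$ gives $nP(i_v\bF_t,\bA,\bF_t^{n-1})=-P(i_v\bA,\bF_t^n)$. Hence
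\be
\Theta_\bA(\dot\bA)=-(n+1)\int_0^1dt\,\partial_t\Big[t\int P(i_v\bA,\bF_t^n)\Big]=-(n+1)\int P(i_v\bA,\bF^n),
\label{shift}
\ee
and the two terms cancel.

\section{The cancellation condition}

Let $Y$ be the space of ordered configurations $y=(y_0,\dots,y_n)$ of $n+1$ points in $\mathbb R^d$, modulo common translations. The multilinear form $P$ has components $P_{j_0\dots j_n}\in(\mathfrak g^*)^{\otimes(n+1)}$, in which the $i$-th slot is taken in the $j_i$-th copy of $\mathfrak g$. We define the \emph{charge} at $y$ as
\be
\rho(y)=\sum_{(a_{j_0},\dots,a_{j_n})=y}P_{j_0\dots j_n},
\label{rho}
\ee
where the equality under the sum holds in $Y$. Only finitely many charges are nonzero. Their sum is the anomaly polynomial of the commutative theory.

Call a maximal set of coincident points of $y$ a block. The symmetry and invariance of $P$ imply:
\begin{itemize}
\item[(a)] permuting the points of $y$ permutes the slots of $\rho(y)$;
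\item[(b)] $\rho(y)$ is invariant under the adjoint action of one copy of $G$ for each block.
\end{itemize}
For a tensor $\tau$, let $\cG[y,\tau]$ be the expression (\ref{G}) with $P(\alpha_0,\dots,\alpha_n)$ replaced by $\tau(\alpha_0(x+y_0),\dots,\alpha_n(x+y_n))$, symmetrized in the $\alpha$'s with the signs appropriate to forms. It is linear in $\tau$, and
\be
\cG=\sum_y\cG[y,\rho(y)].
\label{sum}
\ee

By a counterterm we mean a polynomial, or a formal power series, in $A$ whose kernels $M(x_1,\dots,x_r)$ are translation invariant distributions. We say that it is \emph{supported in $K$} if $x_i-x_j\in K$, for all $i,j$, on the support of every kernel. We take $K\subset\mathbb R^d$ to be open, with $0\in K$, $K=-K$, and bounded connected components. The allowed configurations form the open set
\be
\Omega_K=\{y\in Y:\ y_i-y_j\in K\ \hbox{for all}\ i,j\},
\ee
whose components are also bounded. For a component $\cC$, let $Q(\cC)=\sum_{y\in\cC}\rho(y)$.

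We first need a geometric fact. Let $r_{ji}$ be the map that replaces $y_j$ by $y_i$. It is continuous and sends $\Omega_K$ into itself, so it preserves any component in which it has a fixed point. Choose $z\in\cC$ with as few distinct points as possible. We claim that if $y_i=y_j$ for some $y\in\cC$, then $z_i=z_j$. Indeed, $r_{ji}$ fixes $y$, and $r_{lj}$ fixes $z$ for every $l$ in the $z$-block of $j$. If $z_i\ne z_j$, applying $r_{ji}$ and then these $r_{lj}$ to $z$ would merge two of its blocks without leaving $\cC$, against the choice of $z$.

Now join $z$ to a given $y\in\cC$ by a piecewise linear path in $\cC$. Along the path, replace each point by the one with the lowest index in its $y$-block. This changes neither $y$ nor, by the claim, $z$. Thus \emph{$z$ can be joined to any $y\in\cC$, within $\cC$, by a path that keeps each block of $y$ together.}

By the claim, $Q(\cC)$ has property (b) for the blocks of $z$. It is also symmetric within each of these blocks, by (a), because such permutations fix $z$ and so preserve $\cC$. It is therefore the multilinear form of an invariant polynomial on several copies of $\mathfrak g$. Every element of $\mathfrak g$ is conjugate to one in a Cartan subalgebra $\mathfrak t$, so $Q(\cC)$ vanishes if its restriction to $\mathfrak t$ does. The same is true of each $\rho(y)$.

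Suppose now that $\cG$ is the variation of a counterterm supported in $K$. Restrict $A$ and $c$ to $\mathfrak t$. Then $\delta_cA=dc$, and (\ref{G}) reduces to $\int P(\bc,(d\bA)^n)$. Write the part of degree $n+1$ of the counterterm as $M(A,\dots,A)/(n+1)$, with $M$ symmetric. Polarizing and using (a), we get one Ward identity for each slot $i=0,\dots,n$:
\begin{multline}
M(A_0,\dots,dc,\dots,A_n)\\
=\sum_y\int\rho(y)\big(dA_0(x+y_0),\dots,c(x+y_i),\dots,dA_n(x+y_n)\big).
\label{ward}
\end{multline}
Regard $M$ as a distribution on $Y$. Its support is closed and lies in $\Omega_K$, so it meets a component $\cC$ in a compact set. Choose $\phi\in C_c^\infty(\cC)$ equal to one near that set and near the charges in $\cC$. Since $\phi$ is locally constant near the supports of $M$ and $\rho$, the kernel $\phi M$ obeys (\ref{ward}) with the sum restricted to $\cC$.

The kernel $\phi M$ has compact support, so its Fourier transform is entire. Evaluate it on $A_j=h_je_j\,e^{ip_j\cdot x}$, with $h_j\in\mathfrak t$, constant covectors $e_j$, and $\sum_jp_j=0$. Let $i^{\,n-1}\mu(e;p)$ be its Taylor term of degree $n-1$ in the momenta. Identifying top forms with numbers, the terms of degree $n$ in (\ref{ward}) give
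\be
\mu\big|_{e_i=p_i}=q\bigwedge_{j\ne i}(p_j\wedge e_j),\qquad q=Q(\cC)(h_0,\dots,h_n).
\label{ward2}
\ee
What remains is the classical argument that a local anomaly cannot be removed from all legs at once. Average $\mu$ over $O(d)$, weighted by the determinant. This preserves (\ref{ward2}) and makes $\mu$ a pseudoscalar of total degree $d$, linear in each $e_j$. Such a polynomial is a linear combination of determinants \cite{We}. Hence $\mu=e_0\wedge\dots\wedge e_n\wedge w$, where $w$ is a combination of wedge products of $n-1$ momenta.

Momentum conservation gives $\bigwedge_{j\ne i}p_j=(-1)^ip_1\wedge\dots\wedge p_n$. Moving the $e_j$ to the left on both sides of (\ref{ward2}), and using that they are arbitrary, we find
\be
p_i\wedge w=(-1)^{n+n(n+1)/2}\;q\;p_1\wedge\dots\wedge p_n,\qquad i=0,\dots,n.
\label{wedge}
\ee
The right side does not depend on $i$, while the left sides add up to zero. So $q=0$, and therefore $Q(\cC)=0$. If a point $y$ lies outside $\Omega_K$, take instead $\phi$ equal to one near $y$ and vanishing near the support of $M$ and the other charges. Then $\mu=0$, and (\ref{ward2}) gives $\rho(y)=0$.

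Conversely, suppose that all charges lie in $\Omega_K$ and that all $Q(\cC)$ vanish. By (b), a charge $\rho(y)$ defines an invariant polynomial with one end for each block of $y$. We may apply (\ref{main}) to it along the path from $z$ to $y$ constructed above, obtaining
\[
\cG[y,\rho(y)]=\cG[z,\rho(y)]+\delta_cC_y .
\]
The counterterm $C_y$ is supported in $K$, because the path stays in $\Omega_K$. In the sum (\ref{sum}), the first terms add up to $\cG[z,Q(\cC)]=0$ on each component. We have proved the following criterion.

\medskip\noindent
\emph{The anomaly $\cG$ is the gauge variation of a counterterm supported in $K$ if and only if}
\be
\rho=0\ \ \hbox{\it outside}\ \Omega_K,\qquad Q(\cC)=0\ \ \hbox{\it for every component $\cC$ of $\Omega_K$}.
\label{crit}
\ee
\emph{When this holds, the counterterm can be taken to be a finite sum of terms of the form (\ref{C}).}
\medskip

Two cases deserve attention. Call a counterterm \emph{star-local} if it is supported in a closed discrete set. This covers every finite sum of products of fields and their derivatives at shifted points, and hence everything built with finitely many dipole products. It also covers the infinite sums over multiples of $L$ considered in \cite{DSJ}. Enlarge the discrete set to a symmetric one containing all $a_i-a_j$, and let $K$ be a union of disjoint small balls around its points. Each component of $\Omega_K$ then holds at most one charge. Thus \emph{a star-local counterterm exists if and only if $\rho\equiv0$}, in which case $\cG$ already vanishes.

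Next let $K$ be a ball, so that $\Omega_K$ is convex. Then \emph{a counterterm of finite range exists if and only if the commutative anomaly vanishes, and the smallest possible range is}
\be
r_*=\max_{\rho(y)\ne0}\ \max_{i,j}|y_i-y_j| .
\label{range}
\ee
Here the range is the largest $|x_i-x_j|$ on the support of the kernels, and $r_*=0$ if $\rho\equiv0$. The bound is attained by (\ref{C}) with straight paths $a_j(s)=sa_j$. Indeed, (\ref{shift}) can be applied to each part of $P$ that is homogeneous in every copy of $\mathfrak g$. It shows that this counterterm depends on the fermions only through $\rho$, and equals $\sum_yC_y$ for the paths $y(s)=sy$. When the commutative anomaly is not zero, the same counterterm reduces $\cG$ to it. No such reduction has shorter range, as one sees by subtracting the total charge at $y=0$.

The criterion also shows that the line integral in (\ref{kappa}) cannot be avoided. Let $J=I(\bF_1)-I(\bF_0)$, and suppose that $J=d\kappa'$ with $\kappa'$ gauge invariant and star-local. Introduce a $U(1)$ field $b$ at the point $x$, with gauge parameter $\beta$, and take the polynomial $db\,J$. Applying (\ref{flow}) to the family $(sb,s\beta)$, with $A$ and $c$ fixed, shows that its anomaly is $\int\beta J$ plus the variation of a star-local term. But $\int\beta J=-\delta\int b\,\kappa'$. So all the charges vanish, and since the slot of $b$ fixes the origin this means $J\equiv0$.

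\section{Large gauge transformations}

We now put the theory on a flat torus, and allow arbitrary $G$-bundles and arbitrary gauge transformations. We use the following standard facts about ordinary Weyl fermions \cite{AS,BF,Leu}. The determinant in the background $\bA$ is a vector in a Hermitian line $\cL_\bA$. These lines form a bundle with a unitary connection $\nabla$, whose curvature is $2\pi i\,n(n+1)\int P(B_1,B_2,\bF^{n-1})$. Isomorphisms of gauge bundles act on the lines, and preserve both $\nabla$ and the determinant.

For the trivial gauge bundle, parallel transport along the rays $t\bA$ trivializes $\cL$. In this trivialization $\nabla_B=\delta_B-2\pi i\,\Theta_\bA(B)$, by (\ref{id2}) and $\Theta_\bA(\bA)=0$. The determinant becomes the function $Z$ of Section 3. A gauge transformation $U$ acts by a phase $u(U,\bA)$, so that $Z[\bA^U]=u(U,\bA)Z[\bA]$, and the infinitesimal form of $u$ is $1+2\pi i\,\cG$.

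Take $a_j(s)=sa_j$, and let $U_s$ be the Wilson lines from $x$ to the ends,
\be
\dot U_s=-(\iota\bA_s)U_s,\qquad U_0=1,\qquad \bB_s=\bA_s^{U_s}.
\ee
For a nontrivial bundle, $U_s$ is an isomorphism between the bundle and its translates, so the $\bB_s$ are connections on one fixed bundle. Under a gauge transformation, $U_s\to\bg_s^{-1}U_s\,\bg_0$. The whole path $\bB_s$ therefore transforms with the unshifted $\bg_0$. Parallel transport along $\bB_s$, followed by the action of $U_1^{-1}$, defines a unitary map
\be
T_A:\ \cL_{\bA_0}\to\cL_{\bA_1}
\ee
that commutes with all gauge transformations. In every topological sector, $T_A^{-1}$ thus turns the dipole determinant into a gauge invariant section of the determinant line bundle of the commutative theory.

Let us compute $T_A$ for the trivial bundle. The invariance of $\nabla$ gives the dependence of $u$ on $\bA$, and the group law gives its dependence on $U$. With $\theta=U^{-1}\dot U$,
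\[
\frac1{2\pi i}\frac d{ds}\log u(U_s,\bA_s)=\Theta_\bB(U^{-1}\dot\bA U)-\Theta_\bA(\dot\bA)+\cG(\theta,\bB).
\]
Using (\ref{id1}) and $\dot\bB=U^{-1}\dot\bA U+D_\bB\theta$, the right side becomes
\[
\Theta_\bB(\dot\bB)-\Theta_\bA(\dot\bA)-(n+1)\int P(\iota\bA,\bF^n).
\]
Parallel transport multiplies by $\exp\big(2\pi i\int ds\,\Theta_\bB(\dot\bB)\big)$. Dividing by $u(U_1,\bA_1)$, we obtain $T_A=e^{2\pi iC[A]}$, with $C$ given by (\ref{C}). Consequently the corrected determinant $\widehat Z[A]=e^{-2\pi iC[A]}Z[\bA_1]$ satisfies
\be
\widehat Z[A^g]=u(\bg_0,\bA_0)\,\widehat Z[A]
\label{global}
\ee
for every $g$, whether or not it is connected to the identity. The phase is precisely that of the commutative theory, so the dipole lengths neither create nor remove a global anomaly. If $\rho\equiv0$ then $C=0$, and (\ref{global}) holds for $Z$ itself.

\section{Adjoint fermions and the Standard Model}

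Consider adjoint $U(N)$ Weyl fermions, $N\ge2$, with chiralities $\chi_f=\pm1$ and dipole vectors $L_f$. Define
\be
\nu(\ell)=\sum_f\chi_f\big[\delta_{\ell,-L_f}+(-1)^{n+1}\delta_{\ell,L_f}\big].
\ee
Charge conjugation maps $(\chi,L)$ to $((-1)^{n+1}\chi,-L)$, so $\nu\equiv0$ says that the spectrum is not chiral. Write $X(\ell)$ for the copy of $\mathfrak g$ at position $\ell$. Translating each term separately, which does not change $\rho$, we find
\be
P\simeq\frac1{2(n+1)!}\Big(\frac i{2\pi}\Big)^{n+1}\sum_\ell\nu(\ell)\sum_{r=0}^{n+1}(-1)^r\binom{n+1}r\tr X^{n+1-r}(\ell)\,\tr X^r(0).
\label{Padj}
\ee
For $\ell\ne0$, the charge at $(\ell,0,\dots,0)$ is $\nu(\ell)$ times a nonzero tensor. The term $\ell=0$ is $\nu(0)/2$ times the ordinary adjoint anomaly. That anomaly is nonzero for odd $n$, while for even $n$ both it and $\nu(0)$ vanish.

It follows that star-local counterterms suffice only when $\nu\equiv0$. A counterterm of finite range always exists in $d=4,8,\dots$, and it exists in $d=2,6,\dots$ exactly when $\sum_f\chi_f=0$. Its minimal range is the largest $|\ell|$ with $\nu(\ell)\ne0$.

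For a single fermion with $\chi=1$ in $d=4$, (\ref{Padj}) is equivalent to
\[
\frac12\Big(\frac i{2\pi}\Big)^3\big[\tr X(-L)-\tr X(L)\big]\tr X^2(0).
\]
Let $b(x)=\tr A(x-L)-\tr A(x+L)$ and $\beta(x)=\tr c(x-L)-\tr c(x+L)$. The covariant anomaly (\ref{id1}), multiplied by $2\pi i$, is
\[
\frac1{8\pi^2}\int\big[\beta\tr F^2+2\,db\,\tr(cF)\big],
\]
which is the result of \cite{CLMS} up to conventions. Formula (\ref{C}) gives
\be
2\pi iC=\frac1{24\pi^2}\int\Big[3\,\vartheta\,\tr F^2+b\,\tr\Big(2A\,dA+\frac32A^3\Big)\Big],
\label{C4}
\ee
where
\be
\vartheta(x)=-\int_{-1}^1ds\;L^\mu\tr A_\mu(x+sL),\qquad \delta_c\vartheta=\beta .
\ee
As a check, varying (\ref{C4}) directly gives
\[
\frac1{24\pi^2}\int\Big[-d\beta\,\tr\Big(A\,dA+\frac12A^3\Big)+b\,\tr\Big(2\,dc\,dA+\frac12dc\,A^2\Big)\Big],
\]
in agreement with (\ref{G}). The first term of (\ref{C4}) is a Green-Schwarz coupling. Its axion is not a new field, since $e^\vartheta$ is the determinant of the Wilson line between $x-L$ and $x+L$. So the anomaly of \cite{CLMS} cannot be removed by any star-local counterterm, nor by any counterterm of range less than $|L|$, and it is removed completely by (\ref{C4}).

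The dipole deformations of ${\cal N}=4$ Yang-Mills theory have four adjoint Weyl fermions of the same chirality, with $L_1+\dots+L_4=0$, and the scalars have the vectors $L_i+L_j$, $i\ne j$ \cite{BDGKR}. Here $\nu\equiv0$ means that the $L_i$, counted with multiplicity, are symmetric under $L\to-L$. Because they add up to zero, this is equivalent to $L_i+L_j=0$ for some $i\ne j$. Thus the $U(N)$ theory can be made gauge invariant by star-local counterterms exactly when one of its scalars has zero length. This excludes all the deformations with precisely ${\cal N}=1$ supersymmetry, and also the main example of \cite{BDGKR}, whose vectors are proportional to $(1,1,1,-3)$. In all cases the anomaly is cancelled by the sum of four terms (\ref{C4}). It was suggested in \cite{BDGKR} that the $U(1)$ photon becomes massive, as in quiver theories. We see that anomaly cancellation alone does not require the extra field of that mechanism.

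Finally, take the Standard Model with a separate end for each group factor, as proposed in \cite{DSJ}. Place the hypercharge of each fermion $f$ at the origin, its color at $v_f$ and its weak isospin at $w_f$. The $SU(3)^3$ and $U(1)^3$ charges all lie at $y=0$, and cancel as usual. The only others are of the types $U(1)\,SU(3)^2$ and $U(1)\,SU(2)^2$. Using the hypercharges $\frac16,-\frac23,\frac13,-\frac12$ of $q,u^c,d^c,l$, the condition $\rho\equiv0$ becomes
\be
\sum_i\big(\delta_{\ell,v_{q_i}}+\delta_{\ell,v_{d_i}}-2\delta_{\ell,v_{u_i}}\big)=0,\qquad
\sum_i\big(\delta_{\ell,w_{q_i}}-\delta_{\ell,w_{l_i}}\big)=0
\ee
for all $\ell$, where $i$ labels the families. If the ends are the same in all families, this forces $v_q=v_u=v_d$ and $w_q=w_l$. A translation of the gluon and $SU(2)$ fields then removes every dipole from the gauge couplings of the fermions. With family independent ends and star-local counterterms, these couplings therefore admit no nontrivial dipole deformation. With the counterterm (\ref{C}), every choice of ends is as free of gauge anomalies as the ordinary model.

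Whether a chiral dipole theory is anomalous thus depends on which counterterms are allowed, and (\ref{crit}) gives the answer for each choice of $K$. Different paths in (\ref{C}) give counterterms with the same gauge variation, so they define quantum theories that may differ by gauge invariant interactions. Our results concern the fermion determinant in flat space. We have not studied higher loops in the presence of (\ref{C}), nor its supersymmetric completion.

\end{document}
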